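# All edge limits of non-intersecting Brownian motions with arbitrary targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adler, Delépine and van Moerbeke found the edge limits of non-intersecting Brownian bridges when a fixed number of paths is sent to a second target. We remove every assumption on the targets and on the observation time. The possible limits are parametrized bijectively by an infinite-dimensional simplex, and we determine the domain of attraction of each. In particular, a Lindeberg-type condition is necessary and sufficient for the Tracy–Widom law. We also prove matching upper and lower bounds on the distance to that law, with absolute constants. Finally, we give a uniform expansion to all orders whose terms are linear in the derivatives of the Tracy–Widom distribution.

## 1. Introduction

### 1.1 The model

Consider $n$ non-intersecting Brownian bridges $x_1(t)>\dots>x_n(t)$, with variance $1/2$ per unit time as in [ADvM]. They start at $0$ and end at time $1$ at arbitrary targets $b_1\ge\dots\ge b_n$. We observe them near a time $t_*\in(0,1)$.

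Put $u=t/(1-t)$, $u_*=t_*/(1-t_*)$, $s=u/u_*$ and $a_j=b_j\sqrt{2u_*}$. The bridges are the eigenvalues of a Hermitian Brownian bridge. Hence $Y(s)=\sqrt{2/u_*}\,x(t)/(1-t)$ is the ordered spectrum of
$$H(s)+s\,\mathrm{diag}(a_1,\dots,a_n),$$
where $H$ is Hermitian Brownian motion with $\mathbb E|H_{ij}(s)|^2=s$. The number of paths, the targets and the observation time are thus encoded in one arbitrary vector $a$, the *source*.

Let $\zeta>a_1$ be the solution of $\sum_j(\zeta-a_j)^{-2}=1$, and set
$$\sigma^3=\sum_j(\zeta-a_j)^{-3},\qquad \alpha_j(a)=\frac1{\sigma(\zeta-a_j)},$$
with $\alpha_j(a)=0$ for $j>n$. Then $\sum_j\alpha_j(a)^3=1$. The rescaled paths are
$$L_k(\tau)=\frac{Y_k(1+\sigma^2\tau)-(1+\sigma^2\tau)\zeta}{\sigma}-\sum_j\alpha_j(a).$$

### 1.2 Previous results

The main limit theorem of [ADvM] (Theorem 0.1), which builds on [BBP, P], treats $r$ targets at $\rho_0\sqrt{n/2}$ and $n-r$ targets at $0$, with $r$ fixed. The edge limit is the Airy process before a critical time, and the *$r$-Airy process* $\mathcal A^{(r)}$ at that time. That paper also expands the law of $\sup\mathcal A^{(r)}(\tau)$ as $\tau\to-\infty$. The strongest later results I know are the following.

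* **More outliers.** Finitely many distinct outliers at several times are treated in [BP, AFvM], convergence of paths in [CH], and a slowly growing number of equal outliers in [BBLP]. Dimitrov [D] constructs wanderer line ensembles with infinitely many *summable* parameters.
* **Infinite Dyson dynamics.** Katori and Tanemura [KT] and Assiotis and Li [AL] obtain these as limits of finite systems. The parameters in [AL] are Laguerre–Pólya data, which are *square-summable*.
* **General sources.** Sufficient conditions for the Airy limit are given in [Sh, CP, CNV, R]. For example, Rahman [R, Theorem 2] assumes $\zeta-a_j\asymp\sqrt n$ for all $j$. For equally spaced sources he finds a different limit, and leaves open whether it is a proper distribution [R, Remark 1.1].
* **Rates.** For the GUE ($a=0$), the rate $n^{-2/3}$ on half-lines is proved in [JM]. Bornemann [Bor] shows by computer algebra that the first ten correction terms are linear in the derivatives of the Tracy–Widom distribution. He states the general case as an open problem.

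### 1.3 New results

Let
$$\Omega=\Big\{\alpha_1\ge\alpha_2\ge\dots\ge0:\ \sum_j\alpha_j^3\le1\Big\}$$
with coordinatewise convergence. This space is compact; it is a copy of Kingman's simplex. For $\alpha\in\Omega$ put $\gamma=1-\sum\alpha_j^3$ and
$$f_\alpha(z)=\frac{\gamma z^3}{3}-\sum_j\Big(\log(1-\alpha_jz)+\alpha_jz+\frac{\alpha_j^2z^2}{2}\Big).$$
If $\gamma=0$, let $N(\alpha)=\#\{j:\alpha_j>0\}$ and $T(\alpha)=\sum\alpha_j^2$. If $\gamma>0$, let $N(\alpha)=T(\alpha)=\infty$.

Let $\Gamma$ be the boundary of $\{|\arg z|\le\pi/5,\ \operatorname{Re}z\ge1/2\}$, oriented upwards. For $s,t>-T(\alpha)$ and $v$ large, define
$$\varphi_s(x)=\int_\Gamma e^{f_\alpha(z)-sz^2/2-xz}\frac{dz}{2\pi i},\qquad 
\psi_t(y)=\int_{-v+i\mathbb R}e^{-f_\alpha(w)+tw^2/2+yw}\frac{dw}{2\pi i},$$
$$K_\alpha(s,x;t,y)=\int_0^\infty\varphi_s(x+u)\psi_t(y+u)\,du-\mathbf 1_{s<t}\,p_{t-s}(x-y).$$
Here $p_h$ is the centred Gaussian density of variance $h$. Write $K_\alpha$ also for the kernel at $s=t=0$, and set
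$$F_\alpha(x)=\det(I-K_\alpha)_{L^2(x,\infty)}.$$
Then $F:=F_0$ is the GUE Tracy–Widom distribution.

**Theorem 1 (limit processes).** For every $\alpha\in\Omega$ there are $N(\alpha)$ random continuous curves $L^\alpha_1\ge L_2^\alpha\ge\cdots$ on $(-T(\alpha),\infty)$ that form a determinantal process with kernel $K_\alpha$. In particular, $F_\alpha$ is a proper distribution function.

Let $a^{(m)}$ be any sources with $\alpha(a^{(m)})\to\alpha$. For every finite $k\le N(\alpha)$, the paths $(L_1,\dots,L_k)$ converge in law to $(L_1^\alpha,\dots,L_k^\alpha)$, uniformly on compact subsets of $(-T(\alpha),\infty)$. If $N(\alpha)<\infty$, the other particles tend to $-\infty$ in probability at each such time.

**Theorem 2 (classification).**

(a) If $F_\alpha(x)=F_\beta(\kappa x+c)$ for all $x$, with $\kappa>0$, then $\alpha=\beta$, $\kappa=1$ and $c=0$.

(b) For an arbitrary sequence of sources, the top particle $Y_1(1)$ has a non-degenerate limit law under some centring and positive scaling **if and only if** $\alpha(a^{(m)})$ converges to some $\alpha\in\Omega$. The limit is then $F_\alpha$, up to an affine change. Every $\alpha\in\Omega$ occurs, along sources of sizes $n=1,2,3,\dots$.

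(c) In particular, there is a Tracy–Widom limit if and only if
$$\frac{\max_j(\zeta-a_j)^{-3}}{\sum_j(\zeta-a_j)^{-3}}\longrightarrow0 .$$

For $k\ge1$ put $\ell_k=\sum_j\alpha_j^{k+3}$, and for a partition $\lambda$ put $\ell_\lambda=\prod_i\ell_{\lambda_i}$. By Lemma 6 below, $\mathbb P(L_1(0)\le x)=F_{\alpha(a)}(x)$ exactly. So the next theorem applies to every finite system as well as to every limit.

**Theorem 3 (sharp rate and full expansion).**

(a) There are absolute constants $c,C>0$ such that for all $\alpha\in\Omega$,
$$c\sum_j\alpha_j^5\le\inf_{\kappa>0,\ y\in\mathbb R}\ \sup_{x\in\mathbb R}|F_\alpha(x)-F(\kappa x+y)|\le\sup_{x\in\mathbb R}|F_\alpha(x)-F(x)|\le C\sum_j\alpha_j^5 .$$

(b) There are functions $E_\lambda$, each a finite $\mathbb Q[x]$-linear combination of $F',F'',\dots$ and zero for odd $|\lambda|$, such that for all $M\ge1$ and $\alpha\in\Omega$,
$$\sup_{x\in\mathbb R}\Big|F_\alpha(x)-F(x)-\sum_{0<|\lambda|<M}\ell_\lambda E_\lambda(x)\Big|\le C_M\,\ell_M .$$
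The first terms are
$$F_\alpha=F-\frac{\ell_2}{5}(F''+x^2F')+\frac{\ell_1^2}{8}(F''+2x^2F')+O(\ell_4).\tag{1}$$

For the model of [ADvM], these theorems give the whole phase diagram.

**Corollary 4.** Send $r\ge1$ paths to $b>0$ and $n-r$ paths to $0$.

(a) Uniformly in $n,r,b,t_*$, the Kolmogorov distance from the law of $L_1(0)$ to $F$ is comparable to $r\alpha_1^5+n^{-2/3}$. It is therefore always $O(r^{-2/3})$.

(b) For fixed $r$ and $n\to\infty$, with $b,t_*$ varying arbitrarily, every limit point is $\alpha=(A,\dots,A,0,\dots)$, with $r$ entries $A\in[0,r^{-1/3}]$. The endpoints give the Airy process and the $r\times r$ GUE. The interior points give the $r$-Airy laws: if $d>0$, $A=(d^3+r)^{-1/3}$ and $\tau=r/(2d^2)-d$, then
$$\mathbb P\Big(\sup\mathcal A^{(r)}(\tau)\le\frac rd+\frac{r^2}{4d^4}+\Big(1+\frac r{d^3}\Big)^{1/3}x\Big)=F_\alpha(x).\tag{2}$$

Thus Theorem 3, with $\ell_k=r(d^3+r)^{-1-k/3}$, extends the remote-past expansion of [ADvM] to all orders, uniformly in $x$ and $r$. Three further consequences follow.

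* Take $a_j=-j^{q}(\sum_{i\le n}i^{-2q})^{1/2}$ with $q>0$, so that $\zeta=0$. The limit is Tracy–Widom exactly when $q\le1/3$. For $q>1/3$ we get pairwise different limits, with $\alpha_j\propto j^{-q}$. For $1/3<q\le1/2$ these parameters are not even square-summable.
* For $a_j=-\Delta(j-1)$, the quantities $\zeta$, $\sigma$, $\alpha(a)$ and $\sigma\sum\alpha_j-\Delta^{-1}\log n$ all converge. So the limit in [R, Theorem 1] is a proper distribution.
* For the GUE, $\ell_k=n^{-k/3}$, so the linear structure in [Bor] holds to all orders. Also $\ell_2\ge n^{-2/3}$ for every source of size $n$, by Hölder's inequality. So no source and no affine normalization beats the order $n^{-2/3}$.

**Credit for methods.** Canonical products in Dyson's model come from [KT]. Log-concavity was used for Dyson's model in [W, BK]. Section 5 uses the boson–fermion correspondence, in the spirit of [ASvM].

## 2. The kernel

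Let $\mu=\gamma\delta_0+\sum_j\alpha_j^3\delta_{\alpha_j}$. It is a probability measure on $[0,1]$ with moments $\ell_k$. Since $\alpha_j\le j^{-1/3}$, each $\ell_k$ is continuous on $\Omega$. Hence $\mu$ depends weakly continuously on $\alpha$. Writing $f=f_\alpha$, we have
$$f'(z)=\int\frac{z^2\,\mu(d\omega)}{1-\omega z},\qquad f''(z)=\int\frac{(1-\omega z)^{-2}-1}{\omega}\mu(d\omega),\qquad f'''(z)=\int\frac{2\,\mu(d\omega)}{(1-\omega z)^3}.$$
So $f_\alpha(z)$ is jointly continuous on $\Omega\times(\mathbb C\setminus[1,\infty))$. For $v>0$ put
$$T_v=\int\frac{v\,\mu(d\omega)}{1+\omega v},\qquad V(v)=-f''(-v)=\int\frac{v(2+\omega v)}{(1+\omega v)^2}\mu(d\omega)\ge T_v .$$
The quantity $T_v$ is continuous in $\alpha$ and increases to $T(\alpha)$ as $v\to\infty$. Also $T_1\ge1/2$.

**Lemma 5.** Let $s_0>-T(\alpha^0)$. For each sufficiently large $v$ there are $c,C>0$ such that, for $(\alpha,s)$ near $(\alpha^0,s_0)$, we have $s>-T(\alpha)$ and
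$$|e^{f(z)-sz^2/2}|\le Ce^{-c|z|^2}\ \ (z\in\Gamma),\qquad |e^{-f(w)+sw^2/2}|\le Ce^{-c|w|^2}\ \ (\operatorname{Re}w=-v).$$
For $s=0$ one can take $v=1$ and absolute constants.

*Proof.* Let $z=\rho e^{\pm i\pi/5}$ and $c_0=\cos(2\pi/5)=-\cos(3\pi/5)>0$. Then
$$\frac{d}{d\rho}\operatorname{Re}\Big(f(z)-\frac{sz^2}2\Big)=-c_0\rho^2\int\frac{1+\omega\rho}{|1-\omega z|^2}\mu(d\omega)-c_0s\rho\le-c_0\rho\,(T_\rho+s).$$
The formula for $f''$ gives $\operatorname{Re}f''(-v+iy)\le-V(v)$. Since $f'(-v)$ is real, integrating twice in $y$ gives
$$|e^{-f(-v+iy)}|\le e^{-f(-v)-V(v)y^2/2}\qquad(v>0).\tag{3}$$
Choose $v\ge1$ with $T_v(\alpha^0)+s_0>0$. This inequality persists nearby, and both bounds follow. For $s=0$, use $T_1\ge1/2$. ∎

By dominated convergence, $\varphi_s(x)$ and $\psi_s(x)$ are entire in $x$ and jointly continuous in $(\alpha,s,x)$. For real $x$ bounded below they are $O(e^{-x/2})$ and $O(e^{-vx})$ respectively, locally uniformly in $(\alpha,s)$. Here $v$ can be arbitrarily large. Hadamard's inequality then shows that $F_\alpha(x)$ is jointly continuous.

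**Lemma 6.** For every source $a$, the process $L$ is determinantal with kernel $K_{\alpha(a)}$.

*Proof.* We use the standard Eynard–Mehta kernel for this model; see [TW2]. The spectrum of $H(s)+s\,\mathrm{diag}(\nu)$ is determinantal with kernel
$$\frac1{(2\pi i)^2}\oint dz\int dw\,\frac{e^{tw^2/2-yw}}{e^{sz^2/2-xz}}\prod_j\frac{w-\nu_j}{z-\nu_j}\,\frac1{w-z}-\mathbf 1_{s<t}\,p_{t-s}(x-y).$$
Here $z$ encircles the $\nu_j$ counterclockwise, and $w$ runs up a vertical line to the right of that loop.

We have $T=\sum\alpha_j^2=\sigma^{-2}$. By Brownian scaling, $L(\tau)+\sum\alpha_j$ is this process at time $T+\tau$, with $\nu_j=-1/\alpha_j$. Replace $(z,w)$ by $(-z,-w)$ and use
$$e^{f(z)}=e^{-Tz^2/2-z\sum\alpha_j}\prod_j(1-\alpha_jz)^{-1}.$$
The Gaussian factor lets us open the loop to $\Gamma$. Finally, write $(z-w)^{-1}=\int_0^\infty e^{-u(z-w)}du$. ∎

Every $\alpha$ with $N(\alpha)=n<\infty$ comes from a source, namely $a_j=-\sqrt{T(\alpha)}/\alpha_j$. For any $\alpha\in\Omega$, normalize the vector $((\alpha_j^3+\gamma/n+n^{-2})^{1/3})_{j\le n}$ so that its cubes sum to $1$. These vectors converge to $\alpha$. Hence
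$$\text{every }\alpha\in\Omega\text{ is a limit of }\alpha(a^{(n)})\text{ with }a^{(n)}\in\mathbb R^n.\tag{4}$$

## 3. Proof of Theorem 1

Let $\alpha(a^{(m)})\to\alpha$. By (4), proving convergence also proves existence.

**Step 1: point processes.** Fix finitely many times in $(-T(\alpha),\infty)$. The kernels converge locally uniformly. By Hadamard's inequality, the $k$-point correlation functions are at most $C^kk^{k/2}$ on compact sets. So the factorial moments converge and determine the limit, which is determinantal with kernel $K_\alpha$.

The one-point densities are uniformly $O(e^{-x})$ at $+\infty$. Hence the ordered particles converge jointly in law in $[-\infty,\infty)$, with missing particles placed at $-\infty$. The same argument applies along convergent sequences of times $\tau_m\to\tau$.

If $N(\alpha)<\infty$, the limit has exactly $N(\alpha)$ particles at each time, by Lemma 6. This proves the last assertion of the theorem.

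**Step 2: for finite $k\le N(\alpha)$, the limit has at least $k$ particles at time $\tau$ with positive probability.** Write $K,\varphi,\psi$ for the objects at time $\tau$. Suppose the claim fails. Let $l<k$ be the largest order of a correlation function that is not identically zero, allowing $l=0$. Choose $\mathbf y\in\mathbb R^l$ with $\det K(\mathbf y,\mathbf y)\ne0$, and put
$$K'(x,y)=K(x,y)-K(x,\mathbf y)K(\mathbf y,\mathbf y)^{-1}K(\mathbf y,y).$$
The correlations of orders $l+1$ and $l+2$ vanish. So $K'(x,x)=0$ and $K'(x,y)K'(y,x)=0$. By analyticity, $K'=0$.

Thus $K=\sum_{i\le l}u_i\otimes v_i$, where the $u_i$ and the $v_i$ are bases of spaces $\mathcal U$ and $\mathcal V$ of entire functions. Applying $\partial_x+\partial_y$ gives
$$\sum_i(u_i'\otimes v_i+u_i\otimes v_i')=-\varphi\otimes\psi.\tag{5}$$

Suppose $\varphi\notin\mathcal U$. Reducing the first factor of (5) modulo $\mathcal U$ gives $\psi\in\mathcal V$. Reducing the second factor modulo $\mathcal V$ then shows that $\mathcal V$ is closed under differentiation. So $\psi$ is an exponential polynomial. This is impossible: $\psi\not\equiv0$ by Fourier uniqueness, and $\psi$ decays faster than every exponential at $+\infty$.

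Hence $\varphi\in\mathcal U$. Now (5) modulo $\mathcal U$ shows that $\mathcal U$ is closed under differentiation. So $P(-\partial)\varphi=0$ for a nonzero polynomial $P$ of degree at most $l$.

Put $h(z)=P(z)e^{f(z)-\tau z^2/2}$, a meromorphic function. We have $\int_\Gamma h(z)e^{-xz}dz=0$ for all $x$. Taking the Laplace transform in $x$, the Cauchy integral $\frac1{2\pi i}\int_\Gamma h(z)(z-w)^{-1}dz$ vanishes for $\operatorname{Re}w<1/2$, hence everywhere left of $\Gamma$. By the jump relation, it equals $-h(w)$ to the right of $\Gamma$.

So $h$ has no poles and is bounded on $[1,\infty)$. The first fact leaves at most $l$ nonzero $\alpha_j$, and the second then forces $\gamma=0$. Thus $N(\alpha)\le l<k$, a contradiction.

**Step 3: log-concavity.** For distinct $a_i$ and $s<t$, the Karlin–McGregor density of $(Y(s),Y(t))$ on ordered vectors is proportional to
$$\prod_{i<j}(x_i-x_j)\,e^{-|x|^2/2s}\,\det[p_{t-s}(x_i-y_j)]\,\det[e^{a_iy_j}].$$
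Let $q_h(x,y)$ be the probability that independent bridges from $x$ to $y$ of duration $h$ stay ordered. The two determinants equal $q_{t-s}(x,y)\prod_ip_{t-s}(x_i-y_i)$ and $q_1(a,y)e^{a\cdot y}$.

Staying ordered is a convex condition jointly on the endpoints and the centred bridges. So $q_h$ is log-concave, by Prékopa's theorem on finite time grids and a monotone limit. Applying Prékopa's theorem again gives two facts:

* Each $L_k(\tau)$ has a log-concave law.
* The increment $Y(t)-Y(s)$ has a log-concave density with respect to the Gaussian law of covariance $(t-s)I$.

By [BL, Theorem 5.1], such a density does not increase the centred absolute moments of order at least one of a linear functional. Therefore $\bar L_k=L_k-\mathbb EL_k$ satisfies
$$\mathbb E|\bar L_k(\tau)-\bar L_k(\tau')|^4\le3|\tau-\tau'|^2.\tag{6}$$
Log-concavity and (6) extend to repeated $a_i$ by continuity.

**Step 4: tightness.** Let $k\le N(\alpha)$ and $\tau_m\to\tau>-T(\alpha)$. By Steps 1 and 2, $L_k^{(m)}(\tau_m)$ lies in a fixed bounded interval with probability bounded below, for large $m$.

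A log-concave density is bounded by the reciprocal of its standard deviation. So the variances are bounded, and by Chebyshev's inequality so are the means. Hence the limit $L_k^\alpha(\tau)$ is almost surely finite, and $\mathbb EL_k^{(m)}(\tau_m)\to\mathbb EL_k^\alpha(\tau)$.

As $\tau_m\to\tau$ was arbitrary, the means converge locally uniformly to a continuous function. By (6) and Kolmogorov's criterion, the paths are tight. Step 1 identifies the limit. ∎

## 4. Proof of Theorem 2

Parts (b) and (c) follow from (a). Indeed, suppose the normalized top particle has a non-degenerate limit $G$. By Theorem 1 and Khinchin's convergence of types theorem, $F_\alpha$ is an affine image of $G$ for every limit point $\alpha$ of $\alpha(a^{(m)})$. By (a) there is only one limit point, and $\Omega$ is compact. The converse is Theorem 1, and (4) shows that every $\alpha$ occurs. The ratio in (c) is $\alpha_1^3$.

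To prove (a), we recover the parameters from the right tail. Write $\varphi=\varphi_0$ and $\psi=\psi_0$.

**Lemma 7.**

(i) We have $|\psi(x)|\le Ce^{-\frac23x^{3/2}}$ for $x\ge1$. For $v>0$, $\int_{\mathbb R}\psi(x)e^{vx}dx=e^{-f(-v)}$, and the integral converges absolutely.

(ii) For large $x_1$, $\psi$ is positive and log-concave on $[x_1,\infty)$. Moreover, $\log\psi$ extends holomorphically to the sector $|\arg(x-x_1)|\le3\pi/4$, with bounded second derivative.

*Proof.* (i) By (3), any $v>0$ may be used to define $\psi$, and
$$|\psi(x)|\le(2\pi V(v))^{-1/2}e^{-f(-v)-vx}.$$
Since $-f(-v)\le v^3/3$, the choice $v=\sqrt x$ gives the decay. Fourier inversion gives the integral.

(ii) Take $x=f'(-v)=vT_v$, which increases to $\infty$ with $v$. On the line $\operatorname{Re}w=-v$ we have $|f'''(w)|\le V(v)/v$. So at $w=-v+iy/\sqrt{V(v)}$,
$$-f(w)+xw=-f(-v)-vx-y^2/2+O(|y|^3/v).$$
By (3) and dominated convergence, $\psi(x)\sim(2\pi V(v))^{-1/2}e^{-f(-v)-vx}>0$.

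If $N(\alpha)<\infty$, then $\psi$ is $\prod_j(1-\alpha_j\partial)$ applied to a Gaussian. By Rolle's theorem, it is a Gaussian times a real-rooted polynomial. The Laguerre–Pólya class is closed under locally uniform limits, so by (4) it contains $\psi$ for every $\alpha$. Its Hadamard factorization gives
$$(\log\psi)''(x)=-c-\sum_k(x-y_k)^{-2},$$
with $c\ge0$, real zeros $y_k$, and $\sum(1+y_k^2)^{-1}<\infty$. The zeros are bounded above. Take $x_1$ exceeding them all by at least $1$. On the sector, $|x-y_k|\ge(x_1-y_k)/\sqrt2$, which proves (ii). ∎

**Lemma 8.** Let $\alpha\ne0$. Let $z_1<z_2<\cdots$ be the distinct finite values of $1/\alpha_j$, with multiplicities $n_i$. There are real polynomials $P_i$ of degree exactly $n_i-1$ such that, for every $R>1$ different from the $z_i$,
$$-F_\alpha''(x)=\psi(x)\Big(\sum_{z_i<R}P_i(x)e^{-z_ix}+O(e^{-Rx})\Big),\qquad x\to+\infty .$$

*Proof.* Move the vertical part of $\Gamma$ to $\operatorname{Re}z=R$. The residues show that $\varphi$ has the expansion in parentheses. Next,
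$$F_\alpha(x)=\sum_k\frac{(-1)^k}{k!}\int_{\mathbb R_+^k}\det[K_\alpha(x+u_i,x+u_j)]\,du .$$
The second derivative of the term $k=1$ is $-\varphi(x)\psi(x)$.

The $x$-derivative of a matrix entry is $-\varphi(x+u_i)\psi(x+u_j)$. For large $x$ and $u\ge0$, Lemma 7 gives $\psi(x+u)\le\psi(x)e^{-2u}$ and $|\psi'(x)|\le Cx\psi(x)$. Also $\varphi$ and $\varphi'$ are bounded on $\mathbb R_+$. So each entry and its first two derivatives are $O(x\psi(x)e^{-u_j})$.

By Hadamard's inequality, the terms $k\ge2$ contribute $O(x^2\psi(x)^2)$ to $F_\alpha''$. By Lemma 7(i), this is absorbed in the error. ∎

We also need two elementary facts.

**(A)** *Let $\chi,\tilde\chi$ be eventually positive and $O(e^{-cx^{3/2}})$ at $+\infty$. Suppose $\Lambda(v)=\log\int\chi e^{vx}dx$ and $\tilde\Lambda(v)=\log\int\tilde\chi e^{vx}dx$ are given by absolutely convergent integrals for large $v$. If $\tilde\chi\sim Cx^d\chi$ with $C>0$ and $d\ge0$, then $\Lambda-\tilde\Lambda=O(\log v)$. This difference has a finite limit if $d=0$, and tends to $-\infty$ if $d>0$.*

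Indeed, both integrals grow faster than any exponential in $v$. So for each fixed $X$, the ranges $x<X$ and $x>v^3$ are negligible. On the remaining range, $X^d\le x^d\le v^{3d}$.

**(B)** *If $D''''\le0$ on a half-line and $D(v)=o(v)$ as $v\to+\infty$, then $D$ is nondecreasing.*

Indeed, $D'''$ is nonincreasing and its limit must be $0$, so $D'''\ge0$. The same reasoning gives $D''\le0$, and then $D'\ge0$.

**Proof of (a).** Consider a representation $G(x)=F_\alpha(\kappa x+c)$ with $\alpha\ne0$. Put
$$\chi(x)=\psi(\kappa x+c)e^{-z_1(\kappa x+c)},\qquad g_i=\kappa(z_i-z_1).$$
By Lemma 8, for arbitrarily large $R$,
$$-G''(x)=\chi(x)\Big(\sum_{g_i<R}Q_i(x)e^{-g_ix}+O(e^{-Rx})\Big),\qquad\deg Q_i=n_i-1.\tag{7}$$
By Lemma 7(i), the function $\Lambda$ of (A) is
$$\Lambda(v)=-f(z_1-v/\kappa)-cv/\kappa-\log\kappa,\qquad\text{so}\qquad\Lambda''''(v)=-6\sum_i\frac{n_i}{(v+g_i)^4}.\tag{8}$$

The meromorphic function $\Lambda'$ determines $(\alpha,\kappa,c)$. Its poles and residues give the $g_i$ and $n_i$. Since $f'''>0$ on $(-\infty,z_1)$, the only positive zero of $\Lambda''$ is $\kappa z_1$. At that point, $\Lambda'''=2\kappa^{-3}$ and $\Lambda'=-c/\kappa$.

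*Two representations with nonzero parameters.* Mark the second by tildes, and assume $d=n_1-\tilde n_1\ge0$. By (7),
$$h=\log\frac{\chi Q_1}{\tilde\chi\tilde Q_1}$$
decays exponentially along the positive axis. By Lemma 7(ii), $h$ is holomorphic and $O(1+|x|^2)$ in a sector $|\arg(x-x_2)|\le3\pi/4$.

So $J(\xi)=h(x_2+\xi^{3/2})/(1+\xi)^3$ is bounded on $\operatorname{Re}\xi\ge0$, and it decays faster than any exponential on $\mathbb R_+$. Apply Phragmén–Lindelöf to $J(\xi)e^{A\xi}$, first in each quadrant and then in the half-plane. This gives $|J(\xi)e^{A\xi}|\le\sup|J|$ for every $A>0$. Hence $J=0$, that is,
$$\chi Q_1=\tilde\chi\tilde Q_1 .$$

Divide the two versions of (7) by this common function and compare terms. The sets $\{g_i\}$ and $\{\tilde g_i\}$ coincide, and $Q_i/Q_1=\tilde Q_i/\tilde Q_1$. Thus $n_i-\tilde n_i=d$ for all $i$.

By (8), $D=\Lambda-\tilde\Lambda$ satisfies $D''''=-6d\sum_i(v+g_i)^{-4}\le0$. If $d>0$, facts (A) and (B) contradict each other. So $d=0$, and $D$ is a polynomial with a finite limit. Hence $\Lambda'=\tilde\Lambda'$, and the representations agree.

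*One parameter is zero.* Suppose $F(x)=F_\alpha(\kappa x+c)$ with $\alpha\ne0$. By [TW1], $F(x)=\exp(-\int_x^\infty(y-x)q(y)^2dy)$ with $q\sim\mathrm{Ai}$. So $-F''\sim\mathrm{Ai}^2$, and (7) gives $\mathrm{Ai}^2\sim Q_1\chi$.

Apply (A) with $\tilde\chi=\mathrm{Ai}^2$, using the classical integral $\int\mathrm{Ai}(x)^2e^{vx}dx=e^{v^3/12}/(2\sqrt{\pi v})$. It shows that $D=\Lambda-v^3/12$ is $O(\log v)$ and tends to $-\infty$. But $D''''<0$ by (8), which contradicts (B).

*Both parameters are zero.* A non-degenerate law is invariant under no nontrivial increasing affine map. ∎

## 5. Linear forms in the Tracy–Widom distribution

Let $z_1,\dots,z_k$ run over $1+i\mathbb R$ and $w_1,\dots,w_k$ over $-1+i\mathbb R$. Put
$$\mathcal C=\det\Big[\frac1{z_i-w_j}\Big],\qquad s_m=\sum_i(z_i^m-w_i^m).$$
Give $s_m$ degree $m$. For a polynomial $P$ in $s_1,s_2,\dots$, define
$$\langle P\rangle_k=\frac{(-1)^k}{k!^2}\int P\,\mathcal C^2\,e^{s_3/3-xs_1}\prod_i\frac{dz_i\,dw_i}{(2\pi i)^2},\qquad\langle P\rangle_0=P(0),\qquad\langle P\rangle=\sum_k\langle P\rangle_k .$$

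Then $\langle1\rangle_k$ is the $k$-th term of the Fredholm series of $F$. To see this, insert the double integral for the Airy kernel, which produces one factor $\mathcal C$. Integrating over $(x,\infty)^k$ produces $\prod_i(z_i-w_i)^{-1}$. Antisymmetrizing in $w$ turns this product into $\mathcal C/k!$.

**Proposition 9.** For every $P\in\mathbb Q[s_1,s_2,\dots]$ there are $r_j\in\mathbb Q[x]$, independent of $k$, with
$$\langle P\rangle_k=\sum_{j\le\deg P}r_j(x)\,\partial_x^j\langle1\rangle_k .$$
Consequently $r_0=P(0)$ and $\langle P\rangle=\sum_jr_jF^{(j)}$.

*Proof.* For a differential operator $O$ in one variable with polynomial coefficients, let $O^T$ be its formal transpose, and put $\widehat O=\sum_iO_{z_i}-\sum_iO^T_{w_i}$. Let
$$R(u)=\prod_i\frac{(u+h-z_i)(u-w_i)}{(u-z_i)(u+h-w_i)}=\exp\sum_{m\ge1}\frac{s_m}m\big(u^{-m}-(u+h)^{-m}\big),$$
where the second form holds for large $|u|$. Let $P^+$ be $P$ with each $s_m$ replaced by $s_m+(u+h)^m-u^m$.

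By Cauchy's product formula for $\mathcal C$, the function $\mathcal CRP^+/h$ of $u$ has the following residues:

* At $u=z_i$, the residue is $\mathcal CP$ with $z_i$ replaced by $z_i+h$.
* At $u=w_i-h$, it is $-\mathcal CP$ with $w_i$ replaced by $w_i-h$.

Multiply by $u^a$, sum the residues and expand in $h$. For $O=u^a\partial^b$ this gives
$$\widehat O(\mathcal CP)=\mathcal C\cdot\mathcal D_OP,\qquad \mathcal D_OP=b!\,[h^{b+1}u^{-1}]\,\big(u^aRP^+\big),\tag{9}$$
where the brackets extract a coefficient. Extend $\mathcal D_O$ linearly in $O$.

The operator $\mathcal D_{u^a\partial^b}$ acts on $\mathbb Q[s_1,s_2,\dots]$, does not depend on $k$, and changes the degree by $a-b$. If $a\le b$, it kills $1$: the result has degree at most $0$ and vanishes at $s=0$.

Now take $O=u^j\partial^b$ with $j\in\{0,1\}$ and $b\ge1$. By the previous paragraph, $\widehat{O^T}\mathcal C=0$. Multiply by $\mathcal CPe^{s_3/3-xs_1}$ and integrate by parts. The integrand has Gaussian decay, so there are no boundary terms. We obtain
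$$\langle\mathcal D_{O'}P\rangle_k=0,\qquad O'=u^j(\partial+u^2-x)^b.\tag{10}$$

Here $\mathcal D_{O'}P$ equals $s_{2b+j}P$ plus terms of lower degree with coefficients in $\mathbb Q[x]$. Every $m\ge2$ has the form $2b+j$. By induction on the degree, every average therefore reduces to the averages $\langle s_1^i\rangle_k=(-\partial_x)^i\langle1\rangle_k$.

The Fredholm series converges with all its $x$-derivatives, so we may sum over $k$. The case $k=0$ gives $r_0=P(0)$. ∎

The substitution $(z,w)\mapsto(-w,-z)$ sends $s_m$ to $(-1)^{m+1}s_m$ and preserves $\langle\cdot\rangle_k$. Define $E_\lambda$ by the formal expansion
$$\Big\langle\exp\sum_{m\ge1}\ell_m\frac{s_{m+3}}{m+3}\Big\rangle=F+\sum_{|\lambda|>0}\ell_\lambda E_\lambda.\tag{11}$$
Then $E_\lambda=0$ for odd $|\lambda|$, and Proposition 9 gives the form claimed in Theorem 3(b).

To compute the first terms, use (10) with $(O,P)=(\partial,1)$, $(u\partial,1)$, $(\partial,s_4)$, $(u\partial^2,1)$ and $(\partial^2,s_4)$. This gives, in order,
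$$\langle s_2\rangle=0,\qquad\langle s_3-xs_1\rangle=0,\qquad\langle s_2s_4+4s_3\rangle=0,$$
$$\langle s_5-2xs_3+x^2s_1+s_1^2-s_2\rangle=0,\qquad\langle s_4^2-2xs_2s_4+8s_5-8xs_3+4s_1^2\rangle=0 .$$
Therefore
$$E_{(2)}=\frac{\langle s_5\rangle}5=-\frac{F''+x^2F'}5,\qquad E_{(1,1)}=\frac{\langle s_4^2\rangle}{32}=\frac{F''+2x^2F'}8 .$$
As a check, their sum $\frac{x^2}{20}F'-\frac3{40}F''$ is the known first GUE correction [Bor].

**Remark (Bornemann's conjecture on minors).** On $L^2(x,\infty)$, let $F(x;\xi)=\det(I-\xi K_0)$ and $u_{ab}=\xi\operatorname{tr}\big((I-\xi K_0)^{-1}\mathrm{Ai}^{(a)}\otimes\mathrm{Ai}^{(b)}\big)$. It is conjectured in [Bor, §2] that $F(x;\xi)\det[u_{a_pb_q}]_{p,q\le l}$ is always a $\mathbb Q[x]$-linear combination of the $\partial_x^jF(x;\xi)$ with $1\le j\le\sum_p(a_p+b_p+1)$. Proposition 9 proves that such a representation exists.

Indeed, up to sign this quantity is the coefficient of $\varepsilon_1\cdots\varepsilon_l$ in $\det(I-\xi K_0-\xi\sum_p\varepsilon_p\mathrm{Ai}^{(a_p)}\otimes\mathrm{Ai}^{(b_p)})$. By the matrix determinant lemma, it equals $\pm\sum_k\xi^k\langle\det[S_{a_pb_q}]\rangle_k$. Here $S_{ab}=\sum_{i,j}w_j^b(\mathbf C^{-1})_{ji}z_i^a$, and $\mathbf C$ is the Cauchy matrix. Bordering $\mathbf C$ by $z_0=v$ and $w_0=u$ gives
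$$\sum_{a,b\ge0}\frac{S_{ab}}{u^{a+1}v^{b+1}}=\frac{\exp\big(\sum_ms_m(u^{-m}-v^{-m})/m\big)-1}{v-u}.$$
So $S_{ab}$ is a homogeneous element of $\mathbb Q[s_1,s_2,\dots]$ of degree $a+b+1$, and Proposition 9 applies.

## 6. Proof of Theorem 3

We use two known asymptotics as $x\to-\infty$:

* $\log F(x)\sim-|x|^3/12$ [DIK].
* The largest eigenvalue $\lambda_0<1$ of $K_0$ on $L^2(x,\infty)$ satisfies $\log(1-\lambda_0)\sim-\frac{2\sqrt2}3|x|^{3/2}$ [Bot].

**Part (b).** Assume $\alpha\ne0$ and put $\eta=\ell_M^{1/M}\le1$. By Jensen's inequality, $\ell_k\le\eta^k$ for $k\le M$. Constants below depend only on $M$.

On segments from $0$ to points of $\Gamma$ or of $-1+i\mathbb R$, we have $|1-\omega z|\ge1/2$ for all $\omega\in[0,1]$. So on both contours, $\delta=f_\alpha-f_0$ satisfies
$$|\delta(z)|\le\eta|z|^4,\qquad\delta(z)=\sum_{1\le k<M}\ell_k\frac{z^{k+3}}{k+3}+O(\eta^M|z|^{M+3}).$$
Now use Lemma 5 and the bound $|e^\delta-\sum_{j<M}\delta^j/j!|\le|\delta|^M\max(1,|e^\delta|)$. On its contour, each of $e^{\pm f_\alpha}$ equals its formal expansion in the $\ell_\lambda$ with $|\lambda|<M$, up to an error $O(\eta^Me^{-c|z|^2})$.

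The operator $K_\alpha$ on $L^2(x,\infty)$ is a double contour integral of the rank-one kernels $e^{-yz}e^{y'w}$. These have trace norm at most $e^{x_-(|z|+|w|)}$, where $x_-=\max(-x,0)$. Also $\|(I-K_0)^{-1}\|\le Ce^{Cx_-^2}$ by [Bot]. Hence, with $B(x)=Ce^{Cx_-^2}\ge1$,
$$(I-K_0)^{-1}(K_\alpha-K_0)=\sum_{0<|\lambda|<M}\ell_\lambda A_\lambda+\eta^MA',\qquad\sum_\lambda\|A_\lambda\|_1+\|A'\|_1\le B(x).$$
The $A_\lambda$ do not depend on $\alpha$. By [DIK], $F(x)B(x)^M$ is bounded on $\mathbb R$.

Consider the entire function
$$g(\theta)=\det\Big(I-\sum_{0<|\lambda|<M}(\theta/\eta)^{|\lambda|}\ell_\lambda A_\lambda\Big)=\sum_jg_j\theta^j .$$
It is bounded by $e$ on $|\theta|\le1/B$, so $|g_j|\le eB^j$. Extract Taylor coefficients term by term in the Fredholm series of $Fg$, moving $\Gamma$ to $1+i\mathbb R$. Comparison with (11) gives
$$Fg_j\eta^j=\sum_{|\lambda|=j}\ell_\lambda E_\lambda\qquad(0<j<M).$$

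*Suppose $\eta B(x)\le1/2$.* The determinant is Lipschitz on bounded sets in trace norm. Together with the bound on $g_j$, this gives
$$\Big|F_\alpha-F\sum_{j<M}g_j\eta^j\Big|\le CF\cdot(\eta B)^M\le C\eta^M .$$
In this range we also have $F_\alpha\le eF$.

*Suppose $\eta B(x)>1/2$.* Each term $Fg_j\eta^j$ with $j<M$ is $O(F\cdot(\eta B)^M)=O(\eta^M)$. It remains to bound $F_\alpha(x)$. If $\eta B(0)>1/2$, then $F_\alpha\le1\le C\eta^M$. Otherwise there is $x_*>x$ with $\eta B(x_*)=1/2$, and by monotonicity
$$F_\alpha(x)\le F_\alpha(x_*)\le eF(x_*)=e(2\eta)^MF(x_*)B(x_*)^M\le C\eta^M .$$
This proves (b). Formula (1) is the case $M=4$.

**Part (a).** The upper bound is (b) with $M=2$. Suppose the lower bound fails. Then there are $\alpha^{(m)}\ne0$, $\kappa_m>0$ and $y_m$ with
$$\sup_x|F_{\alpha^{(m)}}(x)-F(\kappa_mx+y_m)|=o\big(\ell_2(\alpha^{(m)})\big).$$
Pass to a subsequence with $\alpha^{(m)}\to\alpha$. Convergence of types and Theorem 2(a) give $\alpha=0$, $\kappa_m\to1$ and $y_m\to0$.

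Now $\ell_4\le\alpha_1^2\ell_2=o(\ell_2)$. Put $\epsilon_m=\ell_2+|\kappa_m-1|+|y_m|$. By (1), uniformly on $[0,1]$, the difference of the two distribution functions is
$$\Big(\frac{\ell_1^2}8-\frac{\ell_2}5\Big)F''+\Big(\frac{\ell_1^2}4-\frac{\ell_2}5\Big)x^2F'-(\kappa_m-1)xF'-y_mF'+o(\epsilon_m).$$
Since $\ell_1^2\le\ell_2$, the first coefficient has modulus at least $3\ell_2/40$.

The analytic functions $F''$, $x^2F'$, $xF'$, $F'$ are linearly independent, because $F''/F'\sim-2\sqrt x$ at $+\infty$. So the supremum of the difference on $[0,1]$ is at least $c\,\epsilon_m\ge c\,\ell_2$ for large $m$. This is a contradiction. ∎

## 7. Proof of Corollary 4

The vector $\alpha(a)$ has $r$ entries equal to $\alpha_1\le r^{-1/3}$. Its other entries are at most $n^{-1/3}$. Hence
$$\max(r\alpha_1^5,n^{-2/3})\le\ell_2\le r\alpha_1^5+n^{-2/3}.$$
With Theorem 3(a), this proves (a). The same description of $\alpha(a)$ gives the limit points in (b).

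For (2), note that $\gamma=d^3A^3$, and put $Z=dAz-r/(2d^2)$. Up to a term independent of $z$,
$$f_\alpha(z)-xz=\frac{Z^3}3-\Big(\frac rd+\frac{r^2}{4d^4}+\frac x{dA}\Big)Z-r\log(-Z-\tau).$$
So, up to conjugation and this affine change of $x$, the kernel $K_\alpha$ is the $r$-Airy kernel $K_\tau^{(r)}$ of [ADvM]. ∎
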